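\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic,booktabs}
\usepackage[round]{natbib}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ass}{Assumption}
\def\R{\mathbb{R}}
\def\E{\mathrm{E}}
\def\x{\mathbf{x}}
\def\y{\mathbf{y}}
\def\g{\mathbf{g}}
\def\e{\mathbf{e}}
\def\dd{\mathbf{d}}
\def\uu{\mathbf{u}}
\def\mm{\mathbf{m}}
\def\cS{\mathcal{S}}
\def\dist{\mathrm{dist}}
\def\prox{\mathrm{prox}}

\title{Optimal Stochastic Methods for Non-Smooth Non-Convex\\
Regularized Problems with Non-Uniform Smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Variance-reduced proximal gradient methods find an $\epsilon$-stationary point of a smooth
loss plus a non-smooth non-convex regularizer with $O(n+\sqrt n\,M\Delta\epsilon^{-2})$
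gradient evaluations for a sum of $n$ terms, and with $O(\sigma M\Delta\epsilon^{-3})$
evaluations online. Here $\Delta$ is the initial gap, $\sigma^2$ is the variance, and $M$
summarizes the smoothness constants of the individual losses. In the result of Xu, Jin and
Yang (2019), $M$ is their maximum. The best finite-sum bound known to us in terms of these
constants, even without a regularizer, has their arithmetic mean. We show that the right
quantity is their {\bf power mean of order $2/3$}, which is smaller than the arithmetic mean
by a factor of up to $\sqrt n$. Specifically, (i) we give a stochastic proximal gradient
method that attains this mean in both settings, for any regularizer with a computable
proximal mapping; (ii) we prove a matching lower bound against all randomized algorithms for
{\bf every} list of constants $L_1,\dots,L_n$, and an online counterpart for small
$\epsilon$. The upper and lower bounds differ only by absolute constants.
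\end{abstract}

\section{Introduction}
This paper is about the number of stochastic gradients needed to find an approximate
stationary point of
\begin{align}\label{eqn:P}
\min_{\x\in\R^d}F(\x):=\underbrace{\E_\xi[f(\x;\xi)]}_{f(\x)}+r(\x),
\end{align}
where each $f(\cdot;\xi)$ is smooth and $r:\R^d\to\R\cup\{+\infty\}$ is proper and lower
semicontinuous. Neither function has to be convex. We call (\ref{eqn:P}) the online setting.
When $\xi$ is a uniform index, it becomes the finite-sum setting
\begin{align}\label{eqn:FS}
\min_{\x\in\R^d}F(\x):=\frac1n\sum_{i=1}^nf_i(\x)+r(\x).
\end{align}
Typical regularizers are the $\ell_0$ penalty and the indicator of a sparsity constraint. The
Lipschitz constant $L(\xi)$ of $\nabla f(\cdot;\xi)$, written $L_i$ in (\ref{eqn:FS}), is
often easy to bound and far from uniform. For a linear model it is proportional to the
squared norm of the feature vector. We compare results through the power means
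\begin{align*}
M_p=\big(\E[L(\xi)^p]\big)^{1/p},\qquad M_{2/3}\le M_1\le M_2\le M_\infty=\operatorname{ess\,sup}L(\xi).
\end{align*}

\citet{xu2019} showed that the SARAH/SPIDER gradient estimator \citep{nguyen2017,fang2018}
can be combined with the proximal mapping of a non-convex $r$. Their method SPGR has
complexity $O(n+\sqrt nM_\infty\Delta\epsilon^{-2})$ for (\ref{eqn:FS}) and
$O(\sigma^2\epsilon^{-2}+\sigma M_\infty\Delta\epsilon^{-3})$ for (\ref{eqn:P}). The
exponents of $n$ and $\epsilon$ are now understood. Under mean-squared smoothness, lower
bounds were proved by \citet{fang2018} and \citet{zhou2019} for finite sums and by
\citet{arjevani2023} online. Recently, \citet{peng2026} proved the finite-sum lower bound
when the components are individually smooth with one common constant.

The dependence on unequal constants is less well understood. For $r=0$, the analyses of SPIDER
and PAGE \citep{li2021} give $M_2$ in place of $M_\infty$. Importance sampling
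\citep{horvath2019} does better, and \citet{tyurin2022} combined it with PAGE to obtain
$O(n+\sqrt nM_1\Delta\epsilon^{-2})$. We know of no better bound in terms of
$L_1,\dots,L_n$. Is the arithmetic mean the true limit? We show that it is not, and we
determine the limit.
\begin{itemize}
\item We propose a multi-rate stochastic proximal gradient method (MR-SPG). It groups the
samples by smoothness and resets the estimator of each group at a different rate. Its
complexity is {\bf governed by $M_{2/3}$} in both settings, for a general non-convex $r$.
\item We prove that $\Theta(n+\sqrt nM_{2/3}\Delta\epsilon^{-2})$ is {\bf the optimal
complexity for every fixed list} $L_1,\dots,L_n$, whenever $\epsilon^2\le cM_1\Delta$ for an
absolute constant $c$. The lower bound holds with $r=0$ and for all randomized algorithms.
\item We prove that the online bound is {\bf optimal for every distribution} of $L(\xi)$ that
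is bounded away from zero and has $M_{2/3}<\infty$, once $\epsilon$ is small enough.
\end{itemize}

\begin{table}[t]
\centering
\caption{Leading terms of the complexity of finding an $\epsilon$-stationary point, in terms
of the constants $L(\xi)$. We omit $n$ for finite sums and the $O(\epsilon^{-2})$ terms
online. ``Prox'' allows any $r$ with a computable proximal mapping.}\label{tab:1}
\medskip
\begin{tabular}{l|l|l|l}
\toprule
Problem&Result&Complexity&$r(\x)$\\
\midrule
Online&SPGR \citep{xu2019}&$O(\sigma M_\infty\Delta\epsilon^{-3})$&Prox\\
Online&SPIDER \citep{fang2018}&$O(\sigma M_2\Delta\epsilon^{-3})$&$0$\\
Online&{\bf MR-SPG (Corollary~\ref{cor:main})}&$O(\sigma M_{2/3}\Delta\epsilon^{-3})$&Prox\\
Online&{\bf Lower bound (Theorem~\ref{thm:lower})}&$\Omega(\sigma M_{2/3}\Delta\epsilon^{-3})$&$0$\\
\midrule
Finite-sum&SPGR \citep{xu2019}&$O(\sqrt nM_\infty\Delta\epsilon^{-2})$&Prox\\
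Finite-sum&PAGE \citep{li2021}&$O(\sqrt nM_2\Delta\epsilon^{-2})$&$0$\\
Finite-sum&Importance sampling \citep{tyurin2022}&$O(\sqrt nM_1\Delta\epsilon^{-2})$&$0$\\
Finite-sum&{\bf MR-SPG (Corollary~\ref{cor:main})}&$O(\sqrt nM_{2/3}\Delta\epsilon^{-2})$&Prox\\
Finite-sum&{\bf Lower bound (Theorem~\ref{thm:lower})}&$\Omega(\sqrt nM_{2/3}\Delta\epsilon^{-2})$&$0$\\
\bottomrule
\end{tabular}
\end{table}

Table~\ref{tab:1} lists these bounds. As an illustration, take $L_i=(n/i)^{1.4}$. The
coefficient of $\Delta\epsilon^{-2}$ in the four finite-sum upper bounds is then of order
$n^{1.9}$, $n^{1.4}$, $n^{0.9}$ and $n^{0.5}$, respectively. When all $L_i$ are equal the four
bounds coincide, as the result of \citet{peng2026} says they must.

Several ingredients come from earlier work. The treatment of the non-convex proximal step is
that of \citet{xu2019}, and random resets are from PAGE. Stratified sampling was used by
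\citet{zhao2014} and by \citet{tyurin2022}, whose strata all share one reset.
\citet{morin2020} studied component-dependent update frequencies for convex problems.
Dividing a variance budget among levels is familiar from multilevel Monte Carlo
\citep{giles2008}. Our lower bound uses chains of randomly hidden directions
\citep{woodworth2016,carmon2020}, placed in independent blocks behind flat gates as in
\citet{peng2026}, and it gives each component its own coordinates as in \citet{fang2018} and
\citet{zhou2019}. To our knowledge, the new elements are the reset rates that lead to
$M_{2/3}$, and a hard instance in which the information held by different components expires
at different rates. We claim no priority for the case of constant $L(\xi)$.

\section{Preliminaries}
We use $\|\cdot\|$ for the Euclidean norm and the induced operator norm. A function is
$L$-smooth if its gradient is $L$-Lipschitz. The Fr\'echet subdifferential
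$\hat\partial h(\x)$ consists of all $\mathbf v$ such that
$h(\y)\ge h(\x)+\langle\mathbf v,\y-\x\rangle+o(\|\y-\x\|)$. It contains $0$ at a minimizer,
and $\hat\partial(h_1+h_2)=\nabla h_1+\hat\partial h_2$ for continuously differentiable $h_1$
\citep[Theorem 10.1 and Exercise 8.8]{rockafellar1998}. A point $\x$ is $\epsilon$-stationary
if $\dist(0,\hat\partial F(\x))\le\epsilon$. We work under the basic conditions of
\citet{xu2019}.

\begin{ass}\label{ass:1}
The following hold.
\begin{itemize}
\item[(i)] $\E[\nabla f(\x;\xi)]=\nabla f(\x)$ for all $\x$. In the online setting, also
$\E\|\nabla f(\x;\xi)-\nabla f(\x)\|^2\le\sigma^2$.
\item[(ii)] The starting point satisfies $F(\x_0)-\inf F\le\Delta$.
\item[(iii)] $f$ is $L$-smooth.
\item[(iv)] For the step size $\eta$ in use, the set
$\prox_{\eta r}[\x]=\arg\min_\y\{r(\y)+\frac1{2\eta}\|\y-\x\|^2\}$ is non-empty, and we can
compute a measurable selection from it.
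\end{itemize}
\end{ass}
Complexity means the expected number of oracle calls, where one call evaluates one function
$f(\cdot;\xi)$ and its gradient at one point.

\subsection{Warm-up: Proximal Steps with Inexact Gradients}
We first isolate what the proximal step needs from a gradient estimator. The argument is that
of \citet{xu2019}, with different constants.

\begin{lemma}\label{lem:prox}
Let Assumption~\ref{ass:1} hold, let $\eta=1/(4L)$, and let
$\x_{t+1}\in\prox_{\eta r}[\x_t-\eta\g_t]$ for arbitrary vectors $\g_t$. Put
$\dd_t=\x_{t+1}-\x_t$ and $\e_t=\g_t-\nabla f(\x_t)$. Then for all $T\ge1$ and $t\ge0$,
\begin{align}
L^2\sum_{t=0}^{T-1}\|\dd_t\|^2&\le L\Delta+\frac12\sum_{t=0}^{T-1}\|\e_t\|^2,\label{eqn:path}\\
\dist(0,\hat\partial F(\x_{t+1}))^2&\le6\|\e_t\|^2+30L^2\|\dd_t\|^2.\label{eqn:res}
\end{align}
\end{lemma}
\begin{proof}
Comparing $\x_{t+1}$ with $\x_t$ in the proximal problem gives
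$r(\x_{t+1})+\langle\g_t,\dd_t\rangle+2L\|\dd_t\|^2\le r(\x_t)$. Together with the smoothness
of $f$ and Young's inequality, this yields
\begin{align*}
F(\x_{t+1})-F(\x_t)\le-\langle\e_t,\dd_t\rangle-\frac{3L}2\|\dd_t\|^2
\le\frac1{2L}\|\e_t\|^2-L\|\dd_t\|^2.
\end{align*}
Summing proves (\ref{eqn:path}). Optimality of $\x_{t+1}$ also gives
$\nabla f(\x_{t+1})-\g_t-4L\dd_t\in\hat\partial F(\x_{t+1})$. This vector has norm at most
$\|\e_t\|+5L\|\dd_t\|$, and $(a+5b)^2\le6(a^2+5b^2)$ proves (\ref{eqn:res}).
\end{proof}

\section{Stochastic Proximal Gradient Methods with Multiple Reset Rates}
By Lemma~\ref{lem:prox}, it is enough to keep $\sum_t\E\|\e_t\|^2$ below
$L^2\sum_t\E\|\dd_t\|^2$, up to a small additive term. To see how cheaply this can be done,
imagine a separate recursive estimator for each term $\nabla f_i/n$ of a finite sum, which is
corrected and reset at rate $p_i$. Each step adds variance about
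$L_i^2\|\dd_t\|^2/(n^2p_i)$, and this variance persists for about $1/p_i$ steps. We should
therefore minimize $\sum_ip_i$ subject to $\sum_iL_i^2/(np_i)^2\le L^2$, which gives
$p_i\propto L_i^{2/3}$. Our method applies this rule to logarithmically many groups. It needs
the following information about the samples.

\begin{ass}\label{ass:2}
Each $f(\cdot;\xi)$ is $L(\xi)$-smooth, where $L(\xi)=q(U)$ for a known non-increasing function
$q:(0,1)\to(0,\infty)$ and a rank $U=U(\xi)$ that is uniform on $(0,1)$. We can draw $\xi$
conditionally on $U$ lying in a given interval. Finally, $M:=M_{2/3}<\infty$.
\end{ass}
Every positive random variable has the form $q(U)$ once an independent tie-breaker is attached
to $\xi$. For a finite sum, the assumption only says that the $L_i$ are known: sort them as
$L_1\ge\dots\ge L_n$ and take $i=\lceil nU\rceil$. If $q$ is constant, we may take $U$
independent of the data. Conditional sampling is then ordinary sampling, and we recover the
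assumption of \citet{xu2019}. For a general online problem, conditional sampling is an
additional capability. It can be implemented by rejection, which inspects ranks but evaluates
no gradients.

Fix an integer $N\ge1$, with $N=n$ for a finite sum, and let $J=\lceil\log_2N\rceil$. Define
the strata
\begin{align*}
\Xi_0=\{NU\le1\},\qquad\Xi_j=\{2^{j-1}<NU\le2^j\}\quad(1\le j\le J).
\end{align*}
Stratum $j$ has probability $N_j/N$, where $N_0=1$ and $N_j=\min\{2^j,N\}-2^{j-1}$. For $j\ge1$
we have $L(\xi)\le\Lambda_j:=q(2^{j-1}/N)$ on $\Xi_j$. The reset probabilities are
\begin{align}\label{eqn:p}
p_0=1,\qquad p_j=\min\Big\{1,\frac{\Lambda_j^{2/3}\sqrt S}{NL}\Big\}\quad(j\ge1),
\qquad\text{where }S=\sum_{j=1}^JN_j\Lambda_j^{2/3}.
\end{align}
Let $\mathrm{Reset}_j(\x)=\frac1N\sum_{\xi\in\cS}\nabla f(\x;\xi)$. For a finite sum, $\cS$
consists of all $N_j$ indices in $\Xi_j$. Online, it consists of $N_j$ fresh draws from
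$\Xi_j$. Algorithm~\ref{alg:1} states the method, in which all coins and draws are
independent. It stores $O(1+\log N)$ vectors.

\begin{algorithm}[t]
\caption{Multi-Rate Stochastic Proximal Gradient: MR-SPG($\x_0$, $T$, $N$)}\label{alg:1}
\begin{algorithmic}[1]
\STATE \textbf{Set}: $\eta=1/(4L)$ and $p_0,\dots,p_J$ as in (\ref{eqn:p})
\FOR{$t=0,1,\dots,T-1$}
\FOR{$j=0,1,\dots,J$}
\IF{$t=0$, or a coin with success probability $p_j$ succeeds}
\STATE $\g_t^j=\mathrm{Reset}_j(\x_t)$
\ELSE
\STATE Draw $k\sim\mathrm{Binomial}(N_j,p_j)$ and a multiset $\cS$ of $k$ independent samples from $\Xi_j$
\STATE $\g_t^j=\g_{t-1}^j+\frac1{Np_j}\sum_{\xi\in\cS}\big(\nabla f(\x_t;\xi)-\nabla f(\x_{t-1};\xi)\big)$
\ENDIF
\ENDFOR
\STATE $\g_t=\sum_{j=0}^J\g_t^j$ and $\x_{t+1}\in\prox_{\eta r}[\x_t-\eta\g_t]$
\ENDFOR
\STATE \textbf{Output}: $\x_R$ for a uniformly random $R\in\{1,\dots,T\}$
\end{algorithmic}
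\end{algorithm}

\begin{thm}\label{thm:main}
Under Assumptions~\ref{ass:1} and~\ref{ass:2}, the output of Algorithm~\ref{alg:1} satisfies
\begin{align*}
\E[\dist(0,\hat\partial F(\x_R))^2]\le\frac{72L\Delta}T+84\nu,
\end{align*}
where $\nu=\sigma^2/N$ in the {\bf online setting} and $\nu=0$ in the {\bf finite-sum
setting}. The expected number of oracle calls is at most $N+(T-1)(1+9\sqrt NM/L)$.
\end{thm}

The proof rests on the next lemma. The errors of the strata are dependent, since they all
influence the iterates. They are nevertheless uncorrelated.

\begin{lemma}\label{lem:var}
In Algorithm~\ref{alg:1}, all $\e_t$ and $\dd_t$ have finite second moments, and
\begin{align*}
\sum_{t=0}^{T-1}\E\|\e_t\|^2\le L^2\sum_{t=0}^{T-1}\E\|\dd_t\|^2+2T\nu.
\end{align*}
\end{lemma}
\begin{proof}
Let $\mm^j(\x)=\E[\nabla f(\x;\xi)\mathbf 1_{\Xi_j}]$ and $\e_t^j=\g_t^j-\mm^j(\x_t)$, so that
$\e_t=\sum_j\e_t^j$. The vector $\mathrm{Reset}_j(\x)$ has mean $\mm^j(\x)$. Denote its variance
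by $\nu_j(\x)$. For a finite sum $\nu_j=0$. Online, $\nu_j(\x)$ is $N_j/N^2$ times the variance
of $\nabla f(\x;\xi)$ given $\Xi_j$. By the law of total variance, $\sum_j\nu_j(\x)\le\nu$ for
every $\x$.

Fix $t\ge1$ and condition on iterations $0,\dots,t-1$, which determine $\x_t$. The correction in
line 8 is distributed as a sum of $N_j$ independent copies of
$\frac{\zeta}{Np_j}(\nabla f(\x_t;\xi)-\nabla f(\x_{t-1};\xi))$, where
$\zeta\sim\mathrm{Bernoulli}(p_j)$ and $\xi$ is drawn from $\Xi_j$. Its mean is
$\mm^j(\x_t)-\mm^j(\x_{t-1})$, and its variance is at most
$N_j\Lambda_j^2\|\dd_{t-1}\|^2/(N^2p_j)$. Set $c_j=N_j\Lambda_j^2/(Np_j)^2$ if $p_j<1$, and
$c_j=0$ if $p_j=1$. Then
\begin{align}\label{eqn:rec}
\E\|\e_t^j\|^2\le(1-p_j)\E\|\e_{t-1}^j\|^2+p_j\big(c_j\E\|\dd_{t-1}\|^2+\E[\nu_j(\x_t)]\big),
\qquad\E\|\e_0^j\|^2=\nu_j(\x_0).
\end{align}
Applying (\ref{eqn:path}) and (\ref{eqn:rec}) alternately shows that all second moments are
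finite.

Under the same conditioning, $\e_t^0,\dots,\e_t^J$ are independent and $\e_t^j$ has mean
$(1-p_j)\e_{t-1}^j$. The $p_j$ are deterministic, so for $j\ne k$,
\begin{align*}
\E\langle\e_t^j,\e_t^k\rangle=(1-p_j)(1-p_k)\,\E\langle\e_{t-1}^j,\e_{t-1}^k\rangle.
\end{align*}
These expectations vanish at $t=0$, and hence for all $t$. Thus
$\E\|\e_t\|^2=\sum_j\E\|\e_t^j\|^2$.

Unroll (\ref{eqn:rec}) and sum over $t$. Since $p_j\sum_{k\ge0}(1-p_j)^k=1$, we obtain
\begin{align*}
\sum_{t=0}^{T-1}\E\|\e_t^j\|^2\le T\nu_j(\x_0)+\sum_{t=1}^{T-1}\E[\nu_j(\x_t)]
+c_j\sum_{t=0}^{T-1}\E\|\dd_t\|^2.
\end{align*}
By (\ref{eqn:p}), $c_j\le L^2N_j\Lambda_j^{2/3}/S$ for $j\ge1$, so $\sum_jc_j\le L^2$. Summing
over $j$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $A=L^2\sum_{t<T}\E\|\dd_t\|^2$ and $B=\sum_{t<T}\E\|\e_t\|^2$. Lemma~\ref{lem:var} gives
$B\le A+2T\nu$, and (\ref{eqn:path}) gives $A\le L\Delta+B/2$. Hence $A\le2L\Delta+2T\nu$. By
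(\ref{eqn:res}),
\begin{align*}
T\,\E[\dist(0,\hat\partial F(\x_R))^2]\le6B+30A\le36A+12T\nu\le72L\Delta+84T\nu.
\end{align*}

We now count oracle calls. Because $q$ is non-increasing and $N_j\le2^{j-1}$,
\begin{align*}
S\le\sum_{j=1}^J2N\int_{2^{j-2}/N}^{2^{j-1}/N}q(u)^{2/3}\,du\le2NM^{2/3}.
\end{align*}
Iteration $0$ uses $N$ calls. In each later iteration, stratum $0$ uses one call, and stratum
$j\ge1$ uses $p_jN_j+2(1-p_j)p_jN_j\le3p_jN_j$ calls in expectation. Finally,
$3\sum_{j\ge1}p_jN_j\le3S^{3/2}/(NL)\le9\sqrt NM/L$.
\end{proof}

\begin{cor}\label{cor:main}
Under Assumptions~\ref{ass:1} and~\ref{ass:2}, the following choices give
$\E[\dist(0,\hat\partial F(\x_R))^2]\le\epsilon^2$.
\begin{itemize}
\item {\bf (Online setting)} For $\epsilon\le\sigma$, take $N=\lceil168\sigma^2/\epsilon^2\rceil$
and $T=\lceil144L\Delta/\epsilon^2\rceil$. The complexity is
\begin{align*}
O\Big(\frac{\sigma^2+L\Delta}{\epsilon^2}+\frac{\sigma\Delta}{\epsilon^3}
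\big(\E[L(\xi)^{2/3}]\big)^{3/2}\Big).
\end{align*}
\item {\bf (Finite-sum setting)} Take $L=M_1$, $N=n$ and $T=\lceil72L\Delta/\epsilon^2\rceil$. The
complexity is at most
\begin{align*}
n+\frac{720\sqrt n\,\Delta}{\epsilon^2}\Big(\frac1n\sum_{i=1}^nL_i^{2/3}\Big)^{3/2}.
\end{align*}
\end{itemize}
\end{cor}
\begin{proof}
Substitute into Theorem~\ref{thm:main}. For a finite sum, $f$ is $M_1$-smooth, and
$M_1\le\sqrt nM$ because $\sum_iL_i\le(\sum_iL_i^{2/3})^{3/2}$.
\end{proof}

\noindent{\bf Remark:} Given Assumption~\ref{ass:1}, the online rate $\epsilon^{-3}$ holds even
when $L(\xi)$ has infinite mean.

\medskip
\noindent{\bf Remark:} Bounds that use more information than the $L_i$, such as the Hessian
variance bounds of \citet{tyurin2022}, can be smaller on particular instances. Our result can
also use similarity. Suppose that $f_i-f$ is $\delta_i$-smooth and that $\delta_1>0$ is the
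smallest $\delta_i$. The functions $nf_1,f_2-f_1,\dots,f_n-f_1$ have average $f$ and smoothness
constants $n(L+\delta_1),2\delta_2,\dots,2\delta_n$. Applied to them, Corollary~\ref{cor:main}
gives complexity $O(n+(L+\sqrt n\,\bar\delta)\Delta\epsilon^{-2})$, where
$\bar\delta=(\frac1n\sum_i\delta_i^{2/3})^{3/2}$.

\subsection{MR-SPG with Increasing Batch Sizes}
The online parameters above depend on $\epsilon$. \citet{xu2019} avoid such a dependence by
letting the batches grow, at the price of a logarithmic factor. The usual doubling device
avoids that factor as well.

\begin{cor}\label{cor:any}
Under Assumptions~\ref{ass:1} and~\ref{ass:2} in the online setting, fix an integer $b\ge1$ and
run MR-SPG$(\x_0,4^s,b4^s)$ for $s=0,1,2,\dots$. The output $\x^{(s)}$ of stage $s$ satisfies
\begin{align*}
\E[\dist(0,\hat\partial F(\x^{(s)}))^2]\le(72L\Delta+84\sigma^2/b)\,4^{-s},
\end{align*}
and stages $0,\dots,s$ together have complexity $O(b4^s+\sqrt b\,8^sM/L)$. With the other
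parameters fixed, accuracy $\epsilon$ is therefore reached at complexity $O(\epsilon^{-3})$,
without knowledge of $\epsilon$, $\sigma$ or $\Delta$.
\end{cor}
\begin{proof}
Apply Theorem~\ref{thm:main} to each stage and sum the geometric series.
\end{proof}

\section{Lower Bounds for Non-Uniform Smoothness}
We now show that Corollary~\ref{cor:main} cannot be improved. Algorithms may be randomized, may
query arbitrary points, and may return a point they never queried. For a finite sum they choose
the index. Online, they may draw samples conditionally on the rank and query each sample
repeatedly. Apart from its rank, a sample is seen only through oracle calls.

\begin{thm}\label{thm:lower}
There is an absolute constant $c>0$ with the following property. Fix the parameters in
Assumptions~\ref{ass:1} and~\ref{ass:2}. Suppose that on every instance with these parameters,
in any dimension and with $r=0$ and $\x_0=0$, an algorithm makes at most $Q$ calls in
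expectation and returns $\hat\x$ with $\E\|\nabla f(\hat\x)\|\le\epsilon$.
\begin{itemize}
\item {\bf (Finite-sum setting)} For any $n\ge1$ and $L_1,\dots,L_n>0$, if $L=M_1$ and
$\epsilon^2\le cM_1\Delta$, then
\begin{align*}
Q\ge c\big(n+\sqrt nM_{2/3}\Delta\epsilon^{-2}\big).
\end{align*}
\item {\bf (Online setting)} For any $q$ with $L_{\min}:=\inf q>0$, there are $L_0,c_0>0$
depending only on $q$ such that, if $L\ge L_0$ and $\epsilon\le c_0\min\{\sigma,\sqrt\Delta\}$,
then
\begin{align*}
Q\ge c\big(\sigma^2\epsilon^{-2}+\sigma M_{2/3}\Delta\epsilon^{-3}\big).
\end{align*}
\end{itemize}
\end{thm}

\noindent{\bf Remark:} The finite-sum condition on $\epsilon$ is necessary up to its constant,
since $\|\nabla f(\x_0)\|^2\le2M_1\Delta$ when $r=0$. The online bound matches
Corollary~\ref{cor:main} as soon as $\epsilon\le\sigma M/L$ also holds.

\medskip
The hard function has a scalar \emph{clock} $s$, a chain of $T$ hidden \emph{links}, and hidden
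\emph{keys}. Component $i$ has weight $w_i^2$ and owns a sequence of keys, each valid for about
$\ell_i$ consecutive links. Finding a link requires valid keys of total weight more than $1/2$.
A call to component $i$ reveals only its keys near the queried clock value. We make
$w_i^2\ell_i$ the same for all $i$, so that no component is more useful to query than another.
The smoothness of component $i$ is then of order $w_i/\ell_i\propto w_i^3$. Since
$\sum_iw_i^2=1$, this is where the exponent $2/3$ comes from.

\paragraph{Variables.}
Fix an integer $T\ge1$, numbers $w_1,\dots,w_m>0$ with $\sum_iw_i^2=1$, and
$\rho\ge\max_iw_i^2$. Put
\begin{align*}
\ell_i=\rho/w_i^2\ge1,\qquad\kappa=\min_i\frac{w_i}{40\ell_i}.
\end{align*}
The label set $\mathcal A$ consists of the links $t\in\{1,\dots,T\}$ and the keys $(i,k)$ with
$1\le i\le m$ and $1\le k\le\lceil T/\ell_i\rceil$. The variable is $(s,\x)$, where $s\in\R$
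and $\x$ has one block $\x_a\in\R^D$ for each $a\in\mathcal A$. Given unit vectors
$\uu_a\in\R^D$, let
\begin{align*}
v_a=\langle\uu_a,\x_a\rangle-\kappa\big(\sqrt{1+\|\x_a\|^2}-1\big).
\end{align*}
We write $z_t=v_t$ for links and $y_{i,k}=v_{(i,k)}$ for keys.

\paragraph{Functions.}
Fix $C^\infty$ functions $\psi,\beta,\chi:\R\to[0,1]$ as follows. The function $\psi$ is
non-decreasing, equals $0$ on $(-\infty,\frac1{40}]$, and equals $1$ on $[\frac1{20},\infty)$.
The function $\beta$ equals $1$ on $[-2,2]$ and vanishes outside $(-3,3)$. The function $\chi$
vanishes outside $(-1,1)$ and satisfies $\sum_{t\in\mathbb Z}\chi(s-t)=1$. Let $Z_t=\psi(z_t)$
for $1\le t\le T$, $Z_t=1$ for $t\le0$, and $Z_t=0$ for $t>T$. Define
\begin{align*}
\Gamma_t&=\psi\Big(\sum_{i=1}^mw_i^2\,\psi\big(y_{i,\lceil t/\ell_i\rceil}/w_i\big)-\frac12\Big),\\
V&=\sum_{t=1}^T\beta(s-t)\,\Gamma_t\,(Z_{t-1}+Z_{t+1})\,(2+\arctan z_t),\\
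W&=\int_0^s\Big(1-2\sum_{t\in\mathbb Z}\chi(u-t)Z_t\Big)du,\\
h_i&=-w_i\ell_i\sum_k\beta(s/\ell_i-k)\arctan(y_{i,k}/\ell_i),\\
G&=\tfrac12\|\x\|^2+KW-V,\qquad\Phi=G+\sum_{i=1}^mh_i.
\end{align*}

\begin{lemma}\label{lem:hard}
There are absolute constants $K,C>0$ for which the following hold.
\begin{itemize}
\item[(a)] $\|\nabla^2G\|\le C$, $\|\nabla h_i\|\le Cw_i$, $\|\nabla^2h_i\|\le Cw_i^3/\rho$, and
$\Phi(0)-\inf\Phi\le CT$.
\item[(b)] $\|\nabla\Phi\|>1/400$ at every point where $Z_T=0$.
\item[(c)] Let the $\uu_a$ be independent and uniform on the sphere, and let
$D\ge4(1+T/\rho)|\mathcal A|/\kappa^2$. Suppose a query $(i,s,\x)$ returns the values and
gradients of both $G$ and $h_i$. Then the output of any algorithm that makes at most
$T/(24\rho)$ queries has $Z_T=0$ with probability at least $3/4$.
\end{itemize}
\end{lemma}
The lemma is proved in Appendix~\ref{app:hard}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
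It suffices to prove each term separately. The terms $n$ and $\sigma^2\epsilon^{-2}$ follow from
standard two-point arguments, given in Appendix~\ref{app:add}. Here we prove the terms that
involve $\Delta$.

\emph{Scaling.} Given $\lambda>0$, set $\alpha=1600\epsilon$, $\gamma=2C\alpha/\lambda$ and
$T=\lfloor\lambda\Delta/(2C^2\alpha^2)\rfloor$. For a function $\varphi$, write
$\tilde\varphi=\alpha\gamma\,\varphi(\cdot/\gamma)$. By Lemma~\ref{lem:hard}(a), $\tilde G$ is
$\frac\lambda2$-smooth, $\tilde h_i$ is $\frac{\lambda w_i^3}{2\rho}$-smooth,
$\|\nabla\tilde h_i\|\le C\alpha w_i$, and $\tilde\Phi(0)-\inf\tilde\Phi\le\Delta$.

In each setting we will have $T\ge1$ by the condition on $\epsilon$. We will build admissible
instances with $f=\tilde\Phi$ in which one call can be simulated by one query of
Lemma~\ref{lem:hard}(c). Suppose that $Q\le T/(96\rho)$. By Markov's inequality, the algorithm
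makes more than $T/(24\rho)$ calls with probability at most $1/4$. Apply (c) to the algorithm
stopped at that budget, and then apply (b). This gives $\|\nabla f(\hat\x)\|>4\epsilon$ with
probability at least $1/2$ over the $\uu_a$ and the run, contradicting the assumed accuracy.
Therefore
\begin{align}\label{eqn:Q}
Q>\frac T{96\rho}=\Omega\Big(\frac\lambda\rho\cdot\frac\Delta{\epsilon^2}\Big).
\end{align}

\emph{Finite-sum setting.} Let $b_i=L_i^{2/3}/(nM^{2/3})$, so that $\sum_ib_i=1$, and let
\begin{align*}
\theta=\sum_ib_i^{3/2}=\frac{M_1}{\sqrt nM}\le1,\qquad I=\{i:\sqrt{b_i}\le2\theta\}.
\end{align*}
Then $\sum_{i\notin I}b_i\le\sum_ib_i^{3/2}/(2\theta)=1/2$. Use the construction with indices
$i\in I$, weights $w_i^2=b_i/\sum_{k\in I}b_k$, $\rho=8\theta$ and $\lambda=M_1$. This is allowed
because $w_i^2\le2b_i\le8\theta^2\le\rho$. Put $h_i=0$ for $i\notin I$, and define
\begin{align*}
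f_i=\frac{L_i}{M_1}\tilde G+n\tilde h_i\qquad(1\le i\le n).
\end{align*}
The average of these functions is $\tilde\Phi$. For $i\in I$,
\begin{align*}
\frac{n\lambda w_i^3}{2\rho}\le\frac{nM_1}{16\theta}\cdot\frac{2^{3/2}L_i}{n^{3/2}M}
=\frac{2^{3/2}}{16}L_i\le\frac{L_i}2,
\end{align*}
so every $f_i$ is $L_i$-smooth. Since $\lambda/\rho=\sqrt nM/8$, the claim follows from
(\ref{eqn:Q}).

\emph{Online setting.} Put $q(1)=L_{\min}$. By monotone convergence, there is $L_0\ge L_{\min}$
such that $\int_0^1\min\{q,L_0\}^{2/3}\ge\frac34M^{2/3}$. Let
\begin{align*}
m=\Big\lfloor\frac{\sigma^2}{C^2\alpha^2}\Big\rfloor,\qquad
\lambda_i=\min\{q(i/m),L_0\},\qquad\Sigma=\sum_{i=1}^m\lambda_i^{2/3}.
\end{align*}
Monotonicity of $q$ gives $\Sigma\ge\frac34mM^{2/3}-L_0^{2/3}$. For small $c_0$ the integer $m$
is large, so $\Sigma\ge\frac12mM^{2/3}$ and $\sqrt m\ge L_0/L_{\min}$. Take
\begin{align*}
w_i^2=\lambda_i^{2/3}/\Sigma,\qquad\lambda=L_{\min},\qquad\rho=mL_{\min}/\Sigma^{3/2}.
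\end{align*}
From $\Sigma\le mL_0^{2/3}$ we get $w_i^2/\rho\le L_0/(\sqrt mL_{\min})\le1$, as required. Let
$\xi=U$ and
\begin{align*}
f(\cdot;\xi)=\tilde G+m\tilde h_i,\qquad i=\lceil mU\rceil.
\end{align*}
The mean of this function is $\tilde\Phi$. Its smoothness constant is at most
$L_{\min}/2+\lambda_i/2\le\min\{q(U),L_0\}$, so $f$ is also $L_0$-smooth. The term $\tilde G$ is
common to all samples, so the variance of the gradient is at most
$\frac1m\sum_i(mC\alpha w_i)^2=mC^2\alpha^2\le\sigma^2$. Finally,
$\lambda/\rho=\Sigma^{3/2}/m\ge2^{-3/2}\sqrt mM=\Omega(\sigma M/\epsilon)$, and (\ref{eqn:Q})
gives the claim.
\end{proof}

\section{Conclusions}
We have shown that the power mean of order $2/3$ of the individual smoothness constants
determines the cost of finding stationary points, and that a non-smooth non-convex regularizer
with a computable proximal mapping does not increase this cost. For finite sums the
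characterization holds for every list of constants. Like importance sampling, our method needs
bounds on these constants, and its online version needs sampling by rank. We leave open whether
the same complexity is possible when the constants must be learned during the run.

\appendix
\section{Proof of Lemma~\ref{lem:hard}}\label{app:hard}
In this appendix, ``bounded'' means bounded by an absolute constant. The constant $K$ is chosen
in the proof of (b), using only estimates that do not involve $K$. The definition of $v_a$ gives
\begin{gather}
\langle\uu_a,\x_a\rangle-\kappa\|\x_a\|\le v_a<\langle\uu_a,\x_a\rangle-\kappa\|\x_a\|+\kappa,
\label{eqn:v1}\\
|v_a|\le2\|\x_a\|,\qquad\|\nabla v_a-\uu_a\|\le\kappa,\qquad\|\nabla^2v_a\|\le\kappa.
\label{eqn:v2}
\end{gather}
Let $\omega_a=w_i$ for a key $a=(i,k)$, and $\omega_a=1$ for a link. Call a key $(i,k)$
\emph{active} at $s$ if $|s/\ell_i-k|<3$. Each $i$ has at most six active keys. Writing $\y$ for
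the vector of all $y_{i,k}$, the Cauchy--Schwarz inequality gives
\begin{align}\label{eqn:active}
\sum_{(i,k)\text{ active}}w_i|y_{i,k}|\le\sqrt6\,\|\y\|.
\end{align}

\begin{proof}[Proof of (a)]
First regard $V$, $W$ and $h_i$ as functions of $s$ and the scalars $v_a$.

The argument of the outer $\psi$ in $\Gamma_t$ has gradient entries $w_i\psi'(\cdot)$ and a
diagonal Hessian with entries $\psi''(\cdot)$. Since $\sum_iw_i^2=1$, the value, gradient and
Hessian of $\Gamma_t$ are bounded. The same is true of the other factors in $V$. Near any $s$,
at most seven terms of $V$ are non-zero. Hence $V$ has bounded value, gradient and Hessian.

For $W$ we have
\begin{align}\label{eqn:W}
\partial_sW=1-2\sum_t\chi(s-t)Z_t,\qquad
\partial_{z_t}W=-2\psi'(z_t)\int_0^s\chi(u-t)\,du.
\end{align}
For $t\ge1$ the integral lies in $[0,2]$, and it vanishes when $s\le0$. Thus each first partial
derivative of $W$ is bounded, and its Hessian in the $z_t$ is diagonal with bounded entries.
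Moreover, $\partial_s^2W$ is bounded, and $\partial_s\partial_{z_t}W$ is bounded and non-zero
for at most two $t$. So the Hessian of $W$ is bounded.

Each term of $h_i$ is $w_i\ell_i$ times a fixed function of $(s/\ell_i-k,\,y_{i,k}/\ell_i)$ with
bounded first and second derivatives. Locally at most seven terms are non-zero. So $h_i$ has
gradient $O(w_i)$ and Hessian $O(w_i/\ell_i)$.

Now substitute $v_a=v_a(\x_a)$. By (\ref{eqn:v2}), the Jacobian of this substitution has norm at
most $2$. The chain rule therefore multiplies gradient bounds by at most $2$ and Hessian bounds
by at most $4$. It also adds to the Hessian a block-diagonal matrix, whose norm is at most
$\kappa$ times the largest absolute partial derivative in the $v_a$. Since $\kappa\le1/\ell_i$
and $w_i/\ell_i=w_i^3/\rho$, the three derivative bounds follow.

It remains to bound the gap. We have $\Phi(0)=0$ and $V\le48$. The integrand of $W$ equals $-1$
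for $u\le0$, is at least $-1$ everywhere, and equals $1$ for $u\ge T+1$. So $W\ge-(T+1)$. By
(\ref{eqn:v2}) and (\ref{eqn:active}), $|\sum_ih_i|\le2\sqrt6\|\x\|$, whence
$\frac12\|\x\|^2+\sum_ih_i\ge-12$. Altogether, $\inf\Phi\ge-K(T+1)-60$.
\end{proof}

\begin{proof}[Proof of (b)]
Suppose that $Z_T=0$ and $\|\nabla\Phi\|\le1/400$ at some point $(s,\x)$. Let
\begin{align*}
P_a=-\frac{\partial}{\partial v_a}\Big(KW-V+\sum_ih_i\Big),\qquad
\e_a=\nabla_{\x_a}\Phi=\x_a-P_a\nabla v_a.
\end{align*}
The function $-W$ is non-decreasing in each $v_a$ by (\ref{eqn:W}). So is each term of $-h_i$,
and so is each term of $V$, being a product of non-negative non-decreasing factors. Hence
$P_a\ge0$, and the contribution of any single term is a lower bound on $P_a$.

\emph{Step 1: a sufficient force turns a variable on.} By (\ref{eqn:v2}),
\begin{align}\label{eqn:xa}
\|\x_a\|\le(1+\kappa)P_a+\|\e_a\|,\qquad\langle\uu_a,\x_a\rangle\ge(1-\kappa)P_a-\|\e_a\|.
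\end{align}
With (\ref{eqn:v1}) and $\kappa\le1/40$, this gives $v_a\ge P_a/2-2\|\e_a\|$. We claim that
\begin{align}\label{eqn:on}
\|\e_a\|\le\frac{\omega_a}{200}\quad\text{and}\quad P_a\ge\frac{\omega_a}{4(1+v_a^2)}
\qquad\Longrightarrow\qquad\psi(v_a/\omega_a)=1.
\end{align}
Indeed, $v_a\ge-\omega_a/100$. If $v_a<\omega_a/20$, then $|v_a|\le1$, so $P_a\ge\omega_a/8$. This
gives $v_a\ge\omega_a/16-\omega_a/100>\omega_a/20$, a contradiction.

\emph{Step 2: links near the clock turn each other on.} Let $1\le t\le T$ and $|s-t|\le1$. For
the key $a=(i,\lceil t/\ell_i\rceil)$ we have $|s/\ell_i-\lceil t/\ell_i\rceil|\le2$. The
corresponding term of $h_i$ therefore gives $P_a\ge w_i/(1+v_a^2)$. The indices $i$ for which
this key has $\|\e_a\|>w_i/200$ have total weight
$\sum w_i^2\le200^2\|\nabla\Phi\|^2\le1/4$. Applying (\ref{eqn:on}) to the other indices shows
that the weighted sum in $\Gamma_t$ is at least $3/4$. So $\Gamma_t=1$. The $t$-th term of $V$
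now gives $P_t\ge(Z_{t-1}+Z_{t+1})/(1+z_t^2)$. By (\ref{eqn:on}) again,
\begin{align}\label{eqn:push}
Z_{t-1}+Z_{t+1}\ge1/4\quad\Longrightarrow\quad Z_t=1\qquad(1\le t\le T,\ |s-t|\le1).
\end{align}

\emph{Step 3: the clock cannot be at rest.} The function $W$ does not depend on the keys. The
vector $(P_a)_{a\text{ a key}}$ is therefore the sum of $\nabla_\y V$, which is bounded, and
$-\nabla_\y\sum_ih_i$, whose norm is at most $\sqrt6$. By (\ref{eqn:v2}) and (\ref{eqn:xa}),
$\|\y\|$ is bounded independently of $K$. By (\ref{eqn:active}),
$|\partial_s\sum_ih_i|\le\sqrt6\,\|\beta'\|_\infty\|\y\|$, and $\partial_sV$ is bounded too. Thus
there is an absolute constant $C_1$, independent of $K$, such that
\begin{align*}
|\partial_s\Phi-K(1-2\mu)|\le C_1,\qquad\text{where }\mu=\sum_t\chi(s-t)Z_t.
\end{align*}
Choose $K=2(C_1+1)$. Then $\mu\in[\frac14,\frac34]$.

Let $t=\lfloor s\rfloor$. The number $\mu$ is a convex combination of $Z_t$ and $Z_{t+1}$. Both
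equal $1$ if $t\le-1$, and both equal $0$ if $t\ge T$, so $0\le t\le T-1$. If $t=0$, then
$Z_0=1$, and (\ref{eqn:push}) gives $Z_1=1$. If $t\ge1$, one of $Z_t,Z_{t+1}$ is at least $1/4$.
By (\ref{eqn:push}) the other equals $1$, and then by (\ref{eqn:push}) so does the first. In both
cases $\mu=1$, a contradiction.
\end{proof}

\begin{proof}[Proof of (c)]
Fix the internal randomness of the algorithm. We run it against a simulated oracle that keeps a
set of \emph{released} labels, initially empty. On a query $(i,s,\x)$, the simulator does the
following.
\begin{enumerate}
\item It releases the keys of component $i$ that are active at $s$.
\item Let $\tau$ be the smallest unreleased link, if there is one. It releases $\tau$ if the
indices $j$ whose key $(j,\lceil\tau/\ell_j\rceil)$ has been released have total weight
$\sum w_j^2>1/2$.
\item It answers with the values and gradients of $G$ and $h_i$, after replacing $v_a$ by the
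constant $0$ for every label $a$ that is still unreleased.
\end{enumerate}

\emph{Link $T$ is never released.} Otherwise all $T$ links are released. Sum the condition in
item 2 over these links. A key $(i,k)$ appears for at most $\lceil\ell_i\rceil\le2\ell_i$ links,
so it contributes at most $2\ell_iw_i^2=2\rho$. The sum exceeds $T/2$, so more than $T/(4\rho)$
keys have been released. Each query releases at most six keys, so this takes more than
$T/(24\rho)$ queries.

\emph{Unreleased directions are not guessed.} The answers depend only on the queries and the
released vectors, and releases depend only on the queries. By induction, given the past queries
and the vectors released so far, the unreleased $\uu_a$ are independent and uniform. For a fixed
$\x_a$, Chebyshev's inequality gives
$\Pr(\langle\uu_a,\x_a\rangle>\kappa\|\x_a\|)\le1/(\kappa^2D)$. Let $\mathcal E$ be the event
that $\langle\uu_a,\x_a\rangle\le\kappa\|\x_a\|$ at every query and at the output, for every label
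$a$ not released beforehand. A union bound gives $\Pr(\mathcal E)\ge3/4$. On $\mathcal E$,
(\ref{eqn:v1}) shows that $v_a<\kappa\le\omega_a/40$ for all such $a$. Hence
\begin{align}\label{eqn:flat}
\psi(v_a/\omega_a)=0\quad\text{in a neighborhood of the point.}
\end{align}
In particular, $Z_T=0$ at the simulated output.

\emph{On $\mathcal E$, the simulated answers are the true ones.} Consider a query and a label $a$
that is still unreleased in item 3. By (\ref{eqn:flat}), replacing $v_a$ by $0$ does not change
$\psi(v_a/\omega_a)$ near the query. The only other place where $v_a$ can occur in $G$ or $h_i$
is inside an arctangent. There are three cases.
\begin{itemize}
\item The label is a key $(i,k)$ of the queried component. It is not active, so $\beta$ and
$\beta'$ vanish at $s/\ell_i-k$.
\item The label is a link $t>\tau$. The links released before this query are $1,\dots,\tau-1$, so
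(\ref{eqn:flat}) gives $Z_{t-1}+Z_{t+1}=0$ near the query.
\item The label is the link $\tau$. The test in item 2 has failed. By (\ref{eqn:flat}), the
weighted sum in $\Gamma_\tau$ is at most $1/2$ near the query, so $\Gamma_\tau=0$ there.
\end{itemize}
In each case, the term containing the arctangent has zero value and zero gradient at the query,
with or without the replacement. By induction on the queries, the true and simulated runs
coincide on $\mathcal E$, which proves (c).
\end{proof}

\section{Proof of the Additive Terms in Theorem~\ref{thm:lower}}\label{app:add}
Let $b=8\epsilon$, and let $u\in\{-1,1\}$ be a uniform sign. We use one-dimensional instances
with $f(x)=\lambda x^2/2-bux$, where $\lambda=M_1$ for a finite sum and $\lambda=L_{\min}$
online. The gap $b^2/(2\lambda)$ is at most $\Delta$ by the condition on $\epsilon$. Also,
$|f'(x)|\ge b$ whenever $ux\le0$.

Suppose that the laws of the run stopped after $\lfloor Q_0\rfloor$ calls, under $u=1$ and
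$u=-1$, are within total variation distance $1/4$. Then the stopped algorithm returns a point
with $u\hat x\le0$ with probability at least $3/8$. If $Q\le Q_0/8$, Markov's inequality shows
that the original algorithm does so with probability at least $1/4$. This would give
$\E|f'(\hat x)|\ge2\epsilon$. Hence $Q>Q_0/8$.

\medskip
\noindent{\bf Finite-sum setting:} Let $f_i(x)=L_ix^2/2-nbux\,\mathbf 1\{i=i_*\}$, where $i_*$ is
a uniform index. Until $i_*$ is queried, the answers depend on neither $u$ nor $i_*$. It is
therefore queried within $n/4$ calls with probability at most $1/4$, and we may take $Q_0=n/4$.

\medskip
\noindent{\bf Online setting:} Let $\xi=(U,\zeta)$, where $\zeta\sim\mathcal N(bu,\sigma^2)$ is
independent of $U$, and let $f(x;\xi)=L_{\min}x^2/2-\zeta x$. The stopped run sees at most $Q_0$
values of $\zeta$, so the Kullback--Leibler divergence between its two laws is at most
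$2Q_0b^2/\sigma^2$. By Pinsker's inequality, we may take $Q_0=\sigma^2/(16b^2)$. \qed

\end{document}
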